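\documentclass[prb,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bq}{{\bf q}}
\newcommand{\w}{\omega}

\begin{document}
\title{First-order Mott transition in Bose-Fermi mixtures with or without pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose-Fermi mixture with one atom per site of a three-dimensional lattice can form a Mott insulator in which composite fermions remain mobile. Its $z=1$ transition to the superfluid has been predicted to be weakly first order, unless these fermions pair first. We show, in a controlled weak-coupling expansion, that there is no such exception. The conclusion follows from the compressibility and the $f$-sum rule of the fermions, whatever their velocity, anisotropy or pairing gap. We resum the infinite hierarchy of one-loop flow equations exactly. A Lyapunov function then proves that the static quartic coupling vanishes at a finite scale, for any order parameter with $N\le4$ components. Without the sum rule this statement is false. The effective potential at that scale shows that the tip of the Mott lobe is replaced by a first-order segment with two tricritical end points. For slow fermions we obtain the discontinuities and several universal ratios in closed form.
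\end{abstract}
\maketitle

Bosonic and fermionic Yb atoms in an optical lattice can form an insulator in which only the sum of the two densities is pinned \cite{Sugawa}. A fermion moves by trading places with a boson, so the insulator hosts a fluid of composite fermions \cite{Lewenstein}. Altman, Demler and Rosch (ADR) \cite{ADR} studied the $z=1$ transition from this state to a Bose condensate in three dimensions. The composite fermions make the quartic vertex of the critical boson nonlocal, which generates infinitely many marginal couplings. By integrating a truncated renormalization group (RG) flow numerically, ADR found a runaway, indicating a first-order transition. They also argued that a $p$-wave gap removes the nonlocal couplings, so that the transition stays continuous if pairing sets in first. With their estimates this happens for $v_F/c<0.18$, where $v_F$ and $c$ are the fermion and boson velocities.

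Similar flows are known in related problems. Sachdev and Morinari \cite{SM} found a runaway for a Landau-damped vertex. Yang \cite{Yang} applied this to mixtures and stressed that a runaway alone does not distinguish a first-order transition from a strong-coupling critical point. Coupling to an isotropic sound mode gives a quantum version of the Larkin-Pikin problem \cite{LP,Sak,BH,Chandra}. Here a runaway was found by Frey and Balents \cite{FB} for an Ising field, and by Samanta, Shimshoni and Podolsky \cite{SSP} for $N\le4$ components, using a truncated expansion in harmonics. Sarkar {\em et al.} \cite{Sarkar} derived closed flow equations for the $N$-component model and found that the sound velocity vanishes at a finite scale. Each of these works treats one particular isotropic response function. The response of a paired Fermi fluid is in general anisotropic, and it crosses over from Landau damping to a sound pole.

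In this paper we determine the order of the transition for all such response functions at once. The transition is first order for any weak nonzero Bose-Fermi coupling, and the threshold in $v_F/c$ is absent. Our statements about the one-loop flow are proved without truncation. Their use for the field theory rests on the usual loop expansion at the upper critical dimension, and we show that the expansion parameter stays small all the way to the transition.

{\em Model --} We consider the Hubbard model
\begin{align}
H={}&-\sum_{\av{ij}}\big(t_b b_i^\dagger b_j+t_f f_i^\dagger f_j+\text{H.c.}\big)\nonumber\\
&+\sum_i\Big[\tfrac12U_{bb}\,n_{bi}(n_{bi}-1)+U_{bf}\,n_{bi}n_{fi}\Big]
\end{align}
at $n_B+n_F=1$ and large $U_{bf}$, with the transition tuned by $U_{bb}$. Our starting point is the low-energy action derived by ADR,
\begin{align}
S=S_f+\int d^3x\,d\tau\Big[&\tfrac12(\partial_\tau\phi)^2+\tfrac12(\nabla\phi)^2+\tfrac r2\phi^2\nonumber\\
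&+\tfrac{u_b}{4}(\phi^2)^2+\tfrac{u_{bf}}{2}\phi^2\,\delta n\Big].
\label{S}
\end{align}
We set $c=1$ and write the order parameter as a real vector with $N$ components. The mixture has $N=2$. The field $\delta n$ is the density fluctuation of the composite fermions, and $u_{bf}\neq0$.

We do not specify the fermionic action $S_f$. It may contain pairing interactions and any band structure. We assume that it has finite-range couplings, conserves the fermion number, and describes a noncritical, inversion-symmetric fluid with compressibility $0<\kappa<\infty$. Unless stated otherwise we work at $T=0$ and at fixed chemical potentials.

{\em Critical theory --} Let $k=(\w,\bq)$, and let $\chi(k)$ be the density response of $S_f$ at imaginary frequency. Integrating out the fermions gives the interaction $\frac14\int_k u(k)|(\phi^2)_k|^2$, where $\int_k=\int d^4k/(2\pi)^4$ and
\begin{equation}
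u(k)=u_b-\tfrac12u_{bf}^2\chi(k)=u_0+u_1h(k).
\label{u}
\end{equation}
Here $h=1-\chi/\kappa$, $u_1=u_{bf}^2\kappa/2$ and $u_0=u_b-u_1$. As in Ref.~\onlinecite{ADR}, higher density cumulants are irrelevant and are dropped (Sec.~I of the supplementary material). A uniform condensate feels the static coupling $u_0$. If $u_0<0$, Landau theory already gives a first-order transition, so we take $u_0>0$.

For a free Fermi sphere, $h=x\arctan(1/x)$ with $x=|\w|/v_Fq$. Pairing gaps the quasiparticles, but it does not make $h$ constant. The atoms are neutral, so the paired state has a sound mode \cite{Anderson}. Well below the gap $h=\w^2/(\w^2+c_s^2q^2)$, where $c_s$ may depend on direction. This function still varies from 0 to 1 at arbitrarily small $k$.

Number conservation enforces this behavior in general. The spectral representation reads
\begin{equation}
\chi(k)=\chi_\bq\int dP_\bq(E)\,\frac{E^2}{E^2+\w^2},
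\end{equation}
where $P_\bq$ is a probability measure and $\chi_\bq$ is the static response. In a fluid $\chi_\bq=\kappa$ up to irrelevant gradient terms, and we need only $\chi_\bq\le\kappa$. The $f$-sum rule gives $\chi_\bq\int E^2dP_\bq\le Dq^2$ with a finite constant $D$. The integrand is concave in $E^2$, so Jensen's inequality yields the single-mode bound $1/\chi\ge1/\kappa+\w^2/Dq^2$. Equivalently,
\begin{equation}
0\le h\le1,\qquad \frac{h}{1-h}\ge\frac{\w^2}{v^2q^2},\qquad v^2=\frac D\kappa .
\label{sum}
\end{equation}
For a free Fermi sphere $v^2=v_F^2/3$. Equation (\ref{sum}) holds above, below and at the pairing scale. It is the only property of $h$ that we use to establish the order of the transition.

Let $k\cdot Ak$ be the running inverse boson propagator, with $A=1$ initially. We integrate out the shells $k\cdot Ak=\Lambda^2e^{-2l}$ without rescaling. In terms of $g=u/8\pi^2$, the one-loop equations are (Sec.~I)
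\begin{align}
\partial_lg(k)&=-Ng(k)^2-4\av g\,g(k)-4\av{g^2},\label{rg}\\
M&\equiv A^{-1/2}(\partial_lA)A^{-1/2}=2\av{g\,(4\hat k\hat k^T-1)}.\label{rgA}
\end{align}
Here $\hat k$ is the unit vector along $A^{1/2}k$, and $\av{\cdots}$ is the uniform average over $\hat k$ on the current shell. Since $M$ is traceless, $\det A=1$ throughout.

Equation (\ref{rg}) is a Riccati equation whose coefficients do not depend on $k$. Any two solutions therefore obey
\begin{equation}
\partial_l\ln|g-g'|=-N(g+g')-4\av g .
\label{diff}
\end{equation}
Let $g_0(l)$ and $g_\infty(l)$ be the solutions that start at $u_0/8\pi^2$ and at $g_b=u_b/8\pi^2$. Their difference $\lambda=g_\infty-g_0$ remains positive. By Eq.~(\ref{diff}), the logarithm of $(g-g_0)/(g_\infty-g)$ grows at the rate $N\lambda$ for every $k$. With the new flow time $s=\int_0^l\lambda\,dl'$, we obtain
\begin{equation}
g=g_0+\lambda h_l,\qquad \frac{h_l}{1-h_l}=\rho\,\frac{h}{1-h},\qquad \rho=e^{Ns}.
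\label{sol}
\end{equation}
The whole vertex is thus determined by three running numbers. For the coefficients of $h^n$ used by ADR, Eq.~(\ref{sol}) gives $g_n=\lambda\rho(1-\rho)^{n-1}$, $n\ge1$. Physically, $\rho\kappa$ is the running compressibility. This closure reflects the renormalizability of the theory with an auxiliary density field \cite{SM}.

{\em Runaway flow --} We now prove the central statement. {\em For $N\le4$ and any $h$ obeying Eq.~(\ref{sum}), the coupling $g_0$ reaches zero at a finite $l_*$, and $0\le g(k)\le g_b$ for all $l\le l_*$.}

As long as $g_0\ge0$, Eq.~(\ref{rg}) shows that $g_\infty$ decreases. This gives the bound on $g(k)$. From Eqs.~(\ref{rg}) and (\ref{diff}), the ratio $y=g_0/\lambda$ obeys
\begin{equation}
\frac{dy}{ds}=-(4-N)y^2+\big(N-8\av{h_l}\big)y-4\av{h_l^2}.
\label{y}
\end{equation}
The first term is the familiar instability of the decoupled theory, $y=\infty$. It does not decide the outcome, because the second term can halt the flow if $\av{h_l}$ is small. The growth of $\rho$ raises $\av{h_l}$, but the flow of $A$ lowers it by moving the weight of the shell to directions where $h_l$ is small. We have to control this competition.

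Let $\hat e$ be the unit vector along $A^{-1/2}(1,{\bf 0})$, and define
\begin{equation}
\zeta^2(k)=(\hat e\cdot\hat k)^2=\frac{\w^2}{(A^{-1})_{00}\;k\cdot Ak}.
\end{equation}
The constant $g_0$ drops out of Eq.~(\ref{rgA}), so the eigenvalues of $M$ lie between $-2\lambda\av{h_l}$ and $6\lambda\av{h_l}$. Hence, at fixed $k$,
\begin{equation}
\partial_l\ln\zeta^2=\hat e\cdot M\hat e-\hat k\cdot M\hat k\le8\lambda\av{h_l}.
\label{zeta}
\end{equation}
Define $K(s)$ by
\begin{equation}
\frac{d\ln K}{ds}=8\av{h_l}-N,\qquad K(0)=\max\big(v^2,\tfrac18\big).
\label{K}
\end{equation}
At $l=0$, Eq.~(\ref{sum}) implies $h/(1-h)\ge\zeta^2/K$. The left side grows as $e^{Ns}$. By Eqs.~(\ref{zeta}) and (\ref{K}), the right side grows no faster. Thus $h_l\ge\zeta^2/(\zeta^2+K)$ for all $k$ and $l$. Averaging over any shell gives
\begin{align}
\av{h_l}&\ge\frac2\pi\int_0^\pi\frac{\sin^2\theta\cos^2\theta}{\cos^2\theta+K}\,d\theta\nonumber\\
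&=\big(\sqrt{1+K}-\sqrt K\big)^2.
\label{hmin}
\end{align}
For $K<1/8$ this exceeds $1/2$, and Eq.~(\ref{K}) then forces $K$ to increase. Therefore $K\ge1/8$ at all times.

The same combination $8\av{h_l}-N$ enters Eqs.~(\ref{y}) and (\ref{K}) with opposite signs. As a result,
\begin{equation}
L=K\,(y+N/8)
\end{equation}
is a Lyapunov function:
\begin{align}
\frac{dL}{ds}&=-K\Big[(4-N)y^2+4\av{(h_l-\tfrac N8)^2}+\frac{N^2}{16}\Big]\nonumber\\
&\le-\frac{N^2}{128}.
\label{L}
\end{align}
While $y\ge0$ we have $0<L\le L(0)$, and hence
\begin{equation}
s\le\frac{128L(0)}{N^2},\qquad y\le8L(0),\qquad K\le\frac{8L(0)}N.
\label{bounds}
\end{equation}
By Eq.~(\ref{diff}), $d\ln\lambda/ds=-(2N+4)y-N-4\av{h_l}$. This rate is bounded, so $\lambda$ stays above a positive constant and $l=\int ds/\lambda$ is bounded as well. Thus $y$ must vanish at a finite $l_*$, which completes the proof. We also learn that $\rho$ is finite at $l_*$, and that $\av{h_{l_*}}$ has a positive lower bound common to all shells.

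Neither hypothesis can be dropped. For $N>4$ a sufficiently weak $u_{bf}$ leaves $g_0$ positive. For $N=2$ there are vertices with $0\le h\le1$ that violate the sum rule and destabilize the decoupled theory, yet never drive $g_0$ to zero (Sec.~III).

For $N<4$ and $u_1\le u_b/2$, the same estimates fix the scale (Sec.~II):
\begin{equation}
l_*=\frac{C}{g_b}\Big(\frac{u_b}{u_1}\Big)^{(N+8)/(4-N)}.
\label{lstar}
\end{equation}
The exponent is the one suggested by linearizing about the decoupled theory \cite{SSP}. The factor $C$ lies between two positive constants that depend only on $N$ and $v$. Pairing can therefore change $l_*$ by at most a bounded factor, at whatever energy it occurs.

{\em First-order transition --} Since the theory is weakly coupled at $\Lambda_*=\Lambda e^{-l_*}$, we can find the ground state by the method of Coleman and Weinberg \cite{CW,GW}. We rescale coordinates so that $A(l_*)=1$, and from now on $u(k)=8\pi^2\lambda_*h_{l_*}(k)$. For $N=2$ we also allow a detuning $\mu$ of the total chemical potential from the tip of the lobe. Unit filling corresponds to $\mu=0$.

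For a uniform condensate with $\phi^2=X$, write the potential as $V=aX/2+W(X)$ with $W(0)=W'(0)=0$. The coefficient $a$ is the renormalized tuning parameter. To leading order in $\lambda_*$ (Sec.~IV),
\begin{equation}
W''=2\!\int_k\! u^2\bigg[\frac{\Theta(|k|-\Lambda_*)}{k^4}-\frac1{(k^2+4\mu^2\zeta^2+2uX)^2}\bigg].
\label{W}
\end{equation}
This expression increases strictly with $X$ and with $\mu^2$, and it is positive when either is large. At $\mu=0$ it tends to $-\infty$ as $X\to0$, because $\av{u^2}$ is bounded below on every shell. Hence $W''(0)$ changes sign at a single value $|\mu|=\mu_t>0$.

For $|\mu|\ge\mu_t$ the potential is convex in $X$, and the condensate grows continuously from $a=0$. For $|\mu|<\mu_t$, the ratio $W(X)/X$ has a negative minimum at some $X_c>0$. The condensate then jumps from $0$ to $X_c$ at $a_c=-2W(X_c)/X_c>0$, while the Mott gap is still open. The tip of the lobe is therefore replaced by a first-order segment that ends in two tricritical points. At weak coupling this decides between the two scenarios of Ref.~\onlinecite{Yang}. Since $\rho$ is finite at $l_*$, the jump also precedes the vanishing of the sound velocity that one finds by continuing the flow \cite{Sarkar}.

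If $\Lambda_*$ is far from the pairing scale, on either side, then $u$ depends only on $\hat k$. The radial integral gives
\begin{equation}
W''=\frac1{8\pi^2}\Big\langle u^2\Big[1+\ln\frac{4\mu^2\zeta^2+2uX}{\Lambda_*^2}\Big]\Big\rangle .
\label{Whom}
\end{equation}
At the tip, two integrations yield
\begin{align}
V&=\frac a2X+\frac{\av{u^2}}{16\pi^2}X^2\Big(\ln\frac X{X_c}-1\Big),\nonumber\\
X_c&=\frac{\Lambda_*^2}{2\sqrt e\,\bar u},\qquad \Delta_M^2\equiv a_c=\frac{\av{u^2}}{8\pi^2}X_c ,
\label{jump}
\end{align}
where $\ln\bar u=\av{u^2\ln u}/\av{u^2}$, and $\Delta_M$ is the Mott gap at the transition. The fermion density follows the condensate and jumps by (Sec.~I)
\begin{equation}
|\Delta n_F|=2\pi\sqrt{\lambda_*\kappa_*}\,X_c,\qquad \kappa_*=\rho(l_*)\,\kappa .
\label{dn}
\end{equation}

{\em Pseudogap and phase separation --} The results become explicit for slow fermions, $v\ll1$, which is the regime where ADR expected a continuous transition. The sum rule then forces $h\to1$ on all but a fraction $O(v)$ of each shell, with or without pairing. For $N=2$ and $v\to0$ we find (Sec.~II)
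\begin{align}
1+10g_bl_*=\frac{g_b}{\lambda_*}&=\Big(\frac{u_b+u_1}{2u_1}\Big)^5,\label{slow}\\
\frac{\kappa_*}{\kappa}&=\frac{2u_b}{u_b+u_1}.\label{kappa}
\end{align}
For $u_1\ll u_b$, the insulator thus gives way when the compressibility of its composite fermions has doubled.

The amplitude (Higgs) mode of the coexisting superfluid has the gap $m_H=\sqrt{2uX_c}=e^{-1/4}\Lambda_*$. Using $\av{\ln4\zeta^2}=-1$ in Eqs.~(\ref{Whom})--(\ref{dn}), we obtain
\begin{align}
\Delta_M^2&=\tfrac12\lambda_*m_H^2, & \mu_t&=e^{1/4}m_H,\nonumber\\
(\Delta n_F)^2&=\frac{\kappa_*m_H^6}{128\pi^2\Delta_M^2}, & T_t&=\frac{e^{\gamma_E-1/4}}{4\pi}\,m_H .
\label{ratios}
\end{align}
Here $\gamma_E$ is Euler's constant, and $T_t\approx0.11\,m_H$ is the temperature above which the transition at $\mu=0$ becomes continuous (Sec.~IV). Such a thermal tricritical point was anticipated for phonons in Ref.~\onlinecite{SSP}. The last three relations contain only measurable quantities.

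The physical fermion is the product of the critical boson and a composite fermion, so its quasiparticle weight is proportional to $X$ \cite{ADR}. This weight jumps to zero at the transition, and on the Mott side the spectral function has a gap of at least $\Delta_M$. The pseudogap form $A(k_F,\w)\propto|\w|$ found by ADR applies at energies well above $m_H$ and the pairing gap. At fixed $n_F$, the density jump opens a window of $U_{bb}$ in which insulating and superfluid regions of different composition coexist.

The size of these effects depends steeply on the coupling. Equation (\ref{slow}) gives $g_bl_*\approx0.66$ for $u_1=u_b/2$, but $g_bl_*\approx500$ for $u_1=u_b/10$. The discontinuities are therefore observable only when $u_1$ is a sizable fraction of $u_b$.

{\em Conclusions --} At weak coupling, the $z=1$ Mott transition of a three-dimensional Bose-Fermi mixture is first order whether or not the composite fermions pair. The nonlocal vertex responsible for this is protected by number conservation, and the $f$-sum rule prevents the flow from stalling.

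The argument does not refer to the spin or statistics of the medium. It therefore applies to mixtures with spinful fermions, a case left open by ADR, provided the composite fluid is compressible and not itself critical. It also applies to the counterflow superfluid of a Bose-Bose mixture \cite{Kuklov}, unless a symmetry between the species forces the density coupling to vanish. For a crystal of any elastic symmetry at constant pressure, $\delta n$ is the dilation, and Eq.~(\ref{sum}) holds because the strains of a static wave form a subset of all uniform strains. The zero-temperature result of Refs.~\onlinecite{SSP,Sarkar} thus extends to anisotropic solids.

We make no claim about charged metals, where the Coulomb force suppresses long-wavelength density fluctuations \cite{SM}, or about two dimensions, where the loop expansion is not controlled. The multicritical region $U_{bb}\approx U_{bf}$ also remains open.

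\newpage
{\bf Supplementary material:}

\section{Derivation of the flow equations}

The potential $u_{bf}\phi^2/2$ produced by boson modes of momentum $k$ is of order $u_{bf}k^2$. At small $k$ this is much less than their frequency, so the fluid responds linearly. More specifically, the collisionless kinetic equation of a Fermi liquid and the hydrodynamic equations of a superfluid are invariant under a common rescaling of space and time. Their nonlinear density responses are therefore homogeneous of degree zero in the momenta. The higher cumulants scale like local $\phi^6,\phi^8,\dots$ terms and are irrelevant.

Split the field into a slow part $\Phi$ and a fast part $\xi$ with propagator $G$. The interaction contains the term $\frac12\xi\cdot{\cal R}\xi$, with
\begin{align}
{\cal R}_{ab}(x,x')={}&\delta_{ab}\,\delta(x-x')\,(u*\Phi^2)(x)\nonumber\\
&+2\Phi_a(x)\,u(x-x')\,\Phi_b(x').
\label{R}
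\end{align}
Integrating over $\xi$ gives $\frac12\text{Tr}\,G{\cal R}-\frac14\text{Tr}(G{\cal R})^2$. In coordinates where $A=1$, the shell integral of $G^2$ is $dl/8\pi^2$. The second trace is then
\begin{equation}
-\frac{dl}{32\pi^2}\int_k\big[Nu(k)^2+4\av u u(k)+4\av{u^2}\big]\,|(\Phi^2)_k|^2,
\end{equation}
which is Eq.~(\ref{rg}). For $N=2$, expanding it in powers of $h$ reproduces the ADR equations for all $g_n$.

The first trace gives a shift of $r$ and the self-energy $2\int_pu(p)/(p+k)^2$. The term of order $k^2$ in $1/(p+k)^2$ is $[4(\hat p\cdot k)^2-k^2]/p^4$, which gives Eq.~(\ref{rgA}). No derivative acts on $u$, so this step does not require $u$ to be isotropic or scale invariant.

For an isotropic fluid, Eq.~(\ref{rgA}) reduces to $\partial_l\ln c=-\frac43\av{g(4\zeta^2-1)}$. This differs from the velocity equation printed by ADR, as does the sign of $u_1$ in our $u_0$. The sign is fixed by the fact that the induced static interaction is attractive. As a check on the velocity equation, take a sound pole with $\vartheta=c_s/c$. Then $\av{h_l(4\zeta^2-1)}=2\vartheta/(1+\vartheta)^3$, and Eq.~(\ref{sol}) gives $c_s^2\propto1/\rho$. Hence
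\begin{equation}
\frac{d\ln\vartheta}{ds}=\frac{8\vartheta}{3(1+\vartheta)^3}-\frac N2 ,
\end{equation}
in agreement with Eq.~(28) of Ref.~\onlinecite{Sarkar}, where $\tilde\lambda^2=2\pi^2\lambda$.

To interpret $\rho$, keep $\delta n$ as a Gaussian field with kernel $1/\chi_l$ and coupling $\frac12w_l\phi^2\delta n$. Then $8\pi^2\lambda=w_l^2\kappa_l/2$. The boson bubble shifts the kernel by a constant,
\begin{equation}
\partial_l\chi_l^{-1}=-\frac{Nw_l^2}{16\pi^2}=-\frac{N\lambda}{\kappa_l}.
\end{equation}
Thus $\kappa_l=\rho\kappa$, and $1-\chi_l/\kappa_l$ equals the function $h_l$ of Eq.~(\ref{sol}). A uniform condensate shifts the density by $-\kappa_lw_lX/2$, which gives Eq.~(\ref{dn}).

In this formulation all counterterms are local \cite{SM}, so higher loops preserve the form of the vertex. By power counting they correct the flow rates at relative order $g_\infty\le g_b$. The corrections to $\lambda$, $\rho$ and the traceless part of $M$ carry a factor $\lambda$, since $\lambda=0$ is the Lorentz-invariant theory. They therefore change the bracket in Eq.~(\ref{L}) by $O(g_b)(1+y)^2$. For $N<4$ and small $g_b$, this is dominated by $(4-N)y^2+N^2/16$, uniformly in $u_1/u_b$. For $N=4$ we claim control only for $g_b\to0$ at fixed $u_1/u_b$.

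\section{Scale of the transition}

Let $N<4$ and $y_1=2N/(4-N)$. For $y\ge y_1$, Eq.~(\ref{y}) gives $dy/ds\le-(4-N)y^2/2$. Hence $y$ falls to $y_1$ within a time $s\le1/N$, however large it is initially. During this time $K$ grows by less than $e^{8/N}$. Applying Eq.~(\ref{L}) from then on, we find
\begin{equation}
s_*\le\frac1N+\frac{128}{N^2}K(0)\,e^{8/N}\Big(y_1+\frac N8\Big).
\label{sstar}
\end{equation}
This bound depends only on $N$ and $v$.

Set $Y=1+y=g_\infty/\lambda$ and $j=1-h_l$, so that $Y(0)=u_b/u_1$. Equations (\ref{rg}) and (\ref{y}) become
\begin{align}
\frac{d\ln g_\infty}{ds}&=-(N+8)Y+12\av j-\frac{4\av{j^2}}Y,\nonumber\\
\frac{d\ln Y}{ds}&=-(4-N)Y-N+8\av j-\frac{4\av{j^2}}Y .
\label{Y}
\end{align}
Let $\sigma=(N+8)/(4-N)$ and $\Gamma=g_\infty Y^{-\sigma}$. The terms linear in $Y$ cancel in the flow of $\Gamma$, leaving $|d\ln\Gamma/ds|\le12+8\sigma$. By Eq.~(\ref{sstar}), $\Gamma$ changes by at most a bounded factor. Now
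\begin{equation}
l_*=\int_0^{s_*}\frac{Y^{1-\sigma}}{\Gamma}\,ds .
\end{equation}
Since $Y\ge1$, the integral of $Y^{1-\sigma}$ is at most $s_*$. If $Y(0)\ge2$, the flow must cross the interval $1\le Y\le2$, where $|dY/ds|\le16$. The same integral is then at least $2^{1-\sigma}/16$. This proves Eq.~(\ref{lstar}).

For $v^2\le1/8$ the bound (\ref{sstar}) is independent of $v$, so $A$ and $A^{-1}$ stay bounded as $v\to0$. Equations (\ref{sum}) and (\ref{sol}) give $j\le v^2q^2/(\w^2+v^2q^2)$, and hence $\av j=O(v)$. At $j=0$ the flow coincides with the one solved for slow phonons in Ref.~\onlinecite{Sarkar}. Equation (\ref{Y}) gives
\begin{align}
g_\infty&=\frac{g_b}{1+(N+8)g_bl},\nonumber\\
(4-N)Y+N&\propto g_\infty^{1/\sigma},\qquad \rho\propto\frac{(4-N)Y+N}{Y}.
\end{align}
Setting $N=2$ and $Y(l_*)=1$ yields Eqs.~(\ref{slow}) and (\ref{kappa}).

\section{Necessity of the hypotheses}

Equation (\ref{y}) can be written as $dy/ds=Ny(y+1)-4\av{(y+h_l)^2}$. Since $h_l\le1$,
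\begin{equation}
\frac{dy}{ds}\ge(y+1)\big[(N-4)y-4\big].
\end{equation}
For $N>4$ and $y(0)>4/(N-4)$, the ratio $y$ increases forever and $g_0$ stays positive.

Next take $N=2$, and let $h=1$ inside a narrow double cone around the frequency axis and $h=0$ outside it. This violates the second inequality in Eq.~(\ref{sum}). The map (\ref{sol}) leaves $h$ unchanged, and $\av{h^2}=\av h$. The shell measure on directions has a density proportional to $(k\cdot Ak)^{-2}$, so
\begin{equation}
\partial_l\av h=-2\av{h\,\hat k\cdot M\hat k}=-\frac{\text{tr}\,M^2}{4\lambda}\le0 .
\end{equation}
At $y=1/2$, Eq.~(\ref{y}) reads $dy/ds=1/2-8\av h$. If initially $\av h<1/16$ and $y>1/2$, then $y>1/2$ for all $l$. Moreover $\partial_lg_\infty\le-2g_\infty^2$, so the couplings flow to zero with $g_0>0$, as at a continuous transition. The decoupled theory is nevertheless unstable, since $dy/ds<0$ for $y>1$. That instability alone therefore does not imply a first-order transition.

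\section{Effective potential}

We stop the flow at a cutoff $\Lambda_1$ with $1\ll\ln(\Lambda_1/\Lambda_*)\ll1/\lambda_*$. To leading order the vertex there equals its value at $l_*$. By Eq.~(\ref{rg}), the static coupling is
\begin{equation}
u_0(\Lambda_1)=4\int_k\frac{u(k)^2}{k^4}\,\Theta(|k|-\Lambda_*)\,\Theta(\Lambda_1-|k|).
\end{equation}
The tree-level term $u_0X^2/4$ gives the first term of Eq.~(\ref{W}).

A detuning $\mu$ adds $2\mu\varphi^*\partial_\tau\varphi-\mu^2|\varphi|^2$ to the Lagrangian, where $\varphi=(\phi_1+i\phi_2)/\sqrt2$. From Eq.~(\ref{R}), the determinant of the amplitude and phase fluctuations is
\begin{equation}
\big[k^2+m^2+2u(k)X\big](k^2+m^2)+4\mu^2\w^2,
\end{equation}
where $m^2$ is the transverse mass, equal to $r-\mu^2+u_0X$ at tree level. Near the transition $uX\sim\Lambda_*^2$, whereas $m^2\sim\lambda_*\Lambda_*^2$ once tadpoles are included. We may thus drop $m^2$, and the one-loop term becomes
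\begin{equation}
\frac12\int_k\ln\Big[1+\frac{2u(k)X}{k^2+4\mu^2\zeta^2}\Big].
\end{equation}
Its second derivative is the second term of Eq.~(\ref{W}). The sum of the two terms converges at large $k$, so $\Lambda_1$ drops out. At $\mu=0$ the transverse modes do not contribute, and the result holds for every $N$. Equation (\ref{Whom}) follows from $\int_0^Rx\,dx/(x+b)^2\to\ln(R/b)-1$ for large $R$.

The retained terms are of order $\Lambda_*^4$. The mass $m^2$ and the two-loop diagrams contribute $O(\lambda_*\Lambda_*^4)$, up to logarithms. At the tip, $m^2$ is not negligible in the loop for $X\lesssim\lambda_*X_c$, but there the positive term $a_cX/2$ dominates. For exponentially large $X/X_c$, the potential is governed by $g_0(l)>0$ with $l<l_*$. Neither region contains a competing minimum.

Finally, take $T>0$, $\mu=0$ and $v\to0$. The zero Matsubara mode has only the local vertex $u_0=O(\lambda_*^2)$, while all other modes have the constant vertex $u$. Integrating out the latter leaves a classical XY theory whose quartic coupling is proportional to $W''(0)$. With a frequency cutoff $\Omega$, the two terms in Eq.~(\ref{W}) involve
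\begin{align}
\int_{k,\,|\w|<\Omega}\!\!\frac{\Theta(|k|-\Lambda_*)}{k^4}&=\frac1{8\pi^2}\Big[\ln\frac{2\Omega}{\Lambda_*}+\frac12\Big],\nonumber\\
T\!\!\sum_{0<|\w_n|<\Omega}\frac1{8\pi|\w_n|}&=\frac1{8\pi^2}\Big[\ln\frac{\Omega}{2\pi T}+\gamma_E\Big].
\end{align}
Their difference changes sign at $T_t=e^{\gamma_E-1/2}\Lambda_*/4\pi$, which is the value given in Eq.~(\ref{ratios}).

\end{document}
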